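\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}

\title{Negatively monotone symplectic manifolds: failure of the Miyaoka--Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Miyaoka--Yau inequality does not extend to closed symplectic manifolds whose canonical class $K$ is the symplectic class. In every sufficiently large dimension $2n$, the ratios $c_2K^{n-2}/K^n$ of the simply connected ones are dense in the real line. If fundamental groups are allowed, the inequality fails for all $n\geq 5$.
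\end{abstract}
\maketitle

\section{Introduction}

A long-standing problem asks which inequalities between the Chern numbers of projective manifolds survive in symplectic geometry. The central case is Yau's theorem \cite{Y}: a projective manifold $X$ of complex dimension $n\geq 2$ with ample canonical class $K$ satisfies
\begin{equation}\label{MY}
\nu(X):=\frac{c_2K^{n-2}}{K^n}\ \geq\ \frac{n}{2(n+1)}.
\end{equation}
There are several reasons to ask for a symplectic version.
\begin{enumerate}
\item The hypothesis has a direct symplectic translation, and the conclusion involves only the almost complex structure.
\item For $n=2$ the inequality reads $c_1^2\leq 3c_2$, and its symplectic version is a well-known conjecture. For surface bundles it was studied by Kotschick \cite{Kot} and Hamenst\"adt \cite{Ham}.
\item Even a weaker statement, such as the positivity of $c_2K^{n-2}$ (compare \cite{Mi}), would be a new obstruction to the existence of symplectic forms in high dimensions.
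\end{enumerate}

\subsection*{Which symplectic manifolds should satisfy the inequality?}

Some positivity has to be assumed. Halic \cite{Hal} and Pasquotto \cite{P} proved that in real dimensions six and eight the Chern numbers of symplectic manifolds are constrained only by congruences. These results do not prescribe the symplectic class, and \eqref{MY} also fails for projective manifolds if nothing is assumed about $K$. The counterpart of ampleness is the following.

\begin{definition}
A closed connected symplectic manifold or orbifold $(X,\omega)$ is \emph{negatively monotone} if $K:=-c_1(X,\omega)$ equals $[\omega]$ in $H^2(X;\R)$.
\end{definition}

The cases $c_1=[\omega]$ and $c_1=0$ were studied by Fine and Panov \cite{FP}, who found non-K\"ahler examples from Reznikov's twistor spaces \cite{R}. Negatively monotone manifolds occur among compact quotients of adjoint orbits \cite{DG}. We know of no earlier work that decides whether negatively monotone manifolds satisfy \eqref{MY}.

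Our main result, Theorem~\ref{thm1}, is that in high dimensions they satisfy no bound on $\nu$ at all, even when they are simply connected. We take fiber products of many flat symplectic bundles over one two-dimensional orbifold. Flatness lets the area of the base be small compared with the characteristic numbers of the bundles. The singularities of the total space kill its fundamental group, and we remove them by symplectic cuts.

Three ideas are borrowed. Kotschick and Morita \cite{KM1,KM2} used perfect groups of symplectomorphisms to make surface bundles flat while controlling the symplectic class. The displacement trick for commutators in Lemma~\ref{lem-orb} is classical (see \cite{BIP}). Resolving an orbifold to obtain a simply connected example is the method of \cite{FP}.

We give no numerical bound for the dimension in Theorem~\ref{thm1}. A short computation with twistor spaces, Theorem~\ref{thm2}, gives counterexamples with infinite fundamental group for all $n\geq5$. We do not settle the cases $n=2,3,4$.

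\section{Construction of negatively monotone manifolds with dense Chern ratios}

Cohomology has real coefficients throughout. For a negatively monotone $X$ of dimension $2n$, put
\[
\vol(X)=\int_Xe^{K},\qquad W(X)=\frac1{\vol(X)}\int_Xp_1\,e^{K}.
\]
The number $W$ is additive under products, is unchanged by finite covers, and vanishes for $n=1$. Since $p_1=K^2-2c_2$, for $n\geq2$ we have
\begin{equation}\label{Wnu}
W=n(n-1)(1-2\nu).
\end{equation}
Thus \eqref{MY} says that $W\leq n(n-1)/(n+1)$.

\begin{theorema}\label{thm1}
There is an integer $n_0$ with the following property. For each $n\geq n_0$, the numbers $\nu(X)$, where $X$ runs over the simply connected negatively monotone symplectic manifolds of dimension $2n$, are dense in $\R$.
\end{theorema}

\begin{remark}\label{rem-one}
It is enough to prove that the values of $W$ are dense in one dimension. We can then multiply by a smooth projective hypersurface of large degree and of any complex dimension at least two.
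\end{remark}

We begin the proof by recalling a theorem of Banyaga \cite{Ba}. We write $[a,b]=aba^{-1}b^{-1}$, and $\phi_h$ for the time-one map of a Hamiltonian $h$.

\begin{theorem}\label{thm-ban}
Let $(U^{2m},\omega)$ be a connected open symplectic manifold. Let $\widetilde{\Ham}_c(U)$ be the group of compactly supported Hamiltonian isotopies, up to homotopy with fixed ends. The kernel of the Calabi homomorphism
\[
\widetilde{\Ham}_c(U)\to\R,\qquad \{H_t\}\mapsto\int_0^1\!\!\int_UH_t\,\omega^m\,dt,
\]
is perfect.
\end{theorem}

\subsection*{Flat bundles}

Let $(F,\omega)$ be a negatively monotone manifold. Let $B$ be a closed oriented surface of positive genus or a closed oriented hyperbolic $2$-orbifold, with an area form $\beta$ of total area one. A homomorphism $\pi_1(B)\to\Symp(F)$ defines a flat bundle $E=(\tilde B\times F)/\pi_1(B)$, and $\omega$ descends to a closed form $\Omega$ on $E$. Let $V$ be the vertical tangent bundle, and let $K_v=-c_1(V)$. Define
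\[
\eps(E)=\frac1{\vol(F)}\int_Ee^{K_v},\qquad
\eta(E)=\frac1{\vol(F)}\int_Ep_1(V)\,e^{K_v}-\eps(E)\,W(F).
\]

The pair $(\eps,\eta)$ is given by a class in $H^2(\Symp(F);\R^2)$, where the group is taken discrete. Let $\widehat G$ be the corresponding central extension of $\Symp(F)$ by $\R^2$. An element of finite order has a unique lift of finite order. We use the standard formula for evaluating such a class. Lift the holonomies of the standard generators of $\pi_1(B)$ to $\widehat G$, taking the lifts of finite order at the cone points. Then the long relator evaluates to $(\eps(E),\eta(E))\in\R^2$.

\begin{lemma}\label{lem-comm}
Symplectomorphisms with disjoint supports have commuting lifts in $\widehat G$.
\end{lemma}

\begin{proof}
Consider the flat bundle over the torus with these two holonomies. Near each support it is the product of a mapping torus with a circle, and elsewhere it is trivial. So $V$ has a connection which is locally pulled back from a manifold of lower dimension. All its characteristic forms of top degree vanish.
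\end{proof}

Let $P\to F$ be the bundle of symplectic frames, on which $\Symp(F)$ acts. Since $c_1=-[\omega]\neq0$, we have $H^1(P)=H^1(F)$, and the pullback of $\omega$ to $P$ has a primitive $\lambda$. Put
\[
G_\lambda=\{g\in\Symp(F)\mid g^*\lambda-\lambda\text{ is exact}\}.
\]
If $\psi$ is the time-one map of the vector field dual to a closed one-form $\alpha$, then $[\psi^*\lambda-\lambda]=[\alpha]$. In particular the group $G_\lambda$ contains $\Ham(F)$.

\begin{lemma}\label{lem-mon}
If the holonomy of $E$ lies in $G_\lambda$, then $K_v=[\Omega]+\eps(E)[\beta]$. Consequently $\int_Ep_1(V)e^{\Omega}=\eta(E)\vol(F)$.
\end{lemma}

\begin{proof}
After passing to a finite cover, $B$ is a surface. The frame bundle $P_E$ of $V$ is a flat bundle over $B$ with fiber $P$. The class of $\Omega$ vanishes on this fiber. Its image in $H^1(B;H^1(P))$ is given by the cocycle $g\mapsto[g^*\lambda-\lambda]$, so it vanishes too. Hence on $P_E$ the class of $\Omega$ comes from $B$.

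The kernel of $H^2(E)\to H^2(P_E)$ is spanned by $K_v$. So $[\Omega]$ is a linear combination of $K_v$ and $[\beta]$. Restriction to $F$ shows that the coefficient of $K_v$ is one. The other coefficient is determined by $\int_Ee^\Omega=0$.
\end{proof}

\subsection*{The fibers}

There are surface bundles over surfaces with nonzero signature and arbitrarily large fiber genus \cite{A,Kod}. By Harer's stability theorem \cite{Har}, we may fix one whose structure group consists of diffeomorphisms compactly supported in the complement $H$ of a closed disc. Let $\kappa=\int K_v^2\neq0$ be three times its signature.

Fix a closed surface $C_*$ of genus $g_*$ which contains, disjointly, a copy of $\overline H$, a disc $D$, and two simple closed curves whose union does not separate. We define two negatively monotone manifolds of the form
\[
F_*=\big((C_*\smallsetminus D)\times R\big)\cup Z,
\]
with a product symplectic form on the first piece.

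In \emph{type one}, $R$ is a point and $Z=D$. So $F_*=C_*$, with area $2g_*-2$.

For \emph{type two}, let $S=\{x^2Q_1+y^2Q_2=0\}\subset\C P^1\times\C P^2$, where $Q_1$ and $Q_2$ are smooth quartics meeting transversally. This surface is smooth and simply connected, and has signature $-30$. Each base point of the pencil gives a section of $S\to\C P^1$ of square $-2$. Let $R$ be a smooth fiber. The product Fubini--Study form of bidegree $(1,1)$ represents $K_S+[R]$.

Let $Z$ be the complement in $S$ of a product neighborhood of $R$ whose normal discs have small area $\delta$. The meridian of $R$ bounds in a section, so $Z$ is simply connected. Give $C_*\smallsetminus D$ area $2g_*-1+\delta$, and glue as in the symplectic sum \cite{G}.

The class $K-[\omega]$ vanishes on both pieces. Since $H^1(R)$ extends over the first piece, Mayer--Vietoris shows that this class is a multiple of the class dual to $R$. Joining $(C_*\smallsetminus D)\times\{\mathrm{pt}\}$ to a section gives a symplectic surface of genus $g_*$ and square $-2$ which meets $R$ once. Both $K$ and $[\omega]$ take the value $2g_*$ on it. Hence $K=[\omega]$. The signature of $F_*$ is $-30$, so $w:=W(F_*)$ is not zero.

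From now on we treat the two types together. In both, $H^1(F_*)=H^1(C_*)$. Intersection with the two curves defines a $\Z^2$-cover of $C_*$, and hence of $F_*$. The latter is tiled by copies of $F_*$ cut open along two hypersurfaces. Let $U$ be a slight open thickening of one tile. Choose a compactly supported function $h\geq0$ on $U$ whose translates sum to one. The overlaps have the form $(\text{annulus})\times R$, and there we let $h$ depend only on the coordinate across the annulus. Then the translates of $h$ Poisson commute.

For even $M_1,M_2\geq4$, let $C\to C_*$ and $F\to F_*$ be the covers with group $\Z/M_1\times\Z/M_2$. On $F$ we always use the primitive $\lambda$ pulled back from a fixed one for $F_*$. We call the copies of $U$ in $F$ \emph{blocks}, and we color them by their position in $(\Z/2)^2$. Blocks of one color have disjoint closures.

\begin{lemma}\label{lem-block}
There are an integer $J$ and linearly independent vectors $u_1,u_2\in\R^2$, all independent of $M_1$ and $M_2$, with the following property. Let $F$ be of type $i$. For each color $c$ there is a product $w_c\in\widehat G$ of $J$ commutators of lifts of elements of $G_\lambda$ supported in the blocks of color $c$, such that
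\[
\prod_c w_c^{\,T}=Tu_i\in\R^2\subset\widehat G\qquad\text{for all }T\in\Z.
\]
\end{lemma}

\begin{proof}
The group $\Symp_c(H)$ acts on $H\times R\subset U$. Over $H\times R$ the frame bundle is the product of $H$ with a connected manifold. So $g\mapsto[g^*\lambda-\lambda]$ is a crossed homomorphism $\Symp_c(H)\to H^1_c(H)$ which extends the flux.

By Moser's theorem, we can represent the monodromies of our surface bundle by elements $a_j,b_j\in\Symp_c(H)$, $j\leq J_0$. After composing them with flows of compactly supported closed forms, we may assume that they lie in the kernel of the crossed homomorphism. The product $\prod_{j\leq J_0}[a_j,b_j]$ is isotopic to the identity and has zero flux. It is therefore the end of a compactly supported Hamiltonian isotopy of $H$. Regard this isotopy as an element $\gamma\in\widetilde{\Ham}_c(U)$.

Choose $a\in\R$ so that the flow of $ah$ has the same Calabi invariant as $\gamma$. Theorem~\ref{thm-ban} gives further elements $a_j,b_j\in\widetilde{\Ham}_c(U)$ with
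\begin{equation}\label{rel}
\gamma\prod_{J_0<j\leq J}[a_j,b_j]=\{\phi_{sah}\}_{0\leq s\leq1}.
\end{equation}
Adding trivial commutators, we use the same $J$ for both types.

Let each $a_j$ and $b_j$ act simultaneously on all blocks of color $c$. This gives elements of $G_\lambda$, and we let $w_c$ be the product of the $J$ commutators of their lifts. The image of $w_c$ in $\Symp(F)$ is $\phi_{ah_c}$, where $h_c$ is the sum of the translates of $h$ of color $c$. The functions $h_c$ commute and sum to one. So $\prod_c\phi_{sTah_c}$ is the identity for every $s$. In particular $\prod_cw_c^T$ is central, and it equals $(\eps,\eta)$ of the flat bundle $E$ defined by this relation.

It remains to identify $E$ as a symplectic fibration. We may assume $T>0$, since inverting the relations reverses the orientation of the base. By the identity just noted, $E$ is a fiber sum of $T$ bundles for each color. Each of them is defined by the $J$ commutators together with the path $\phi_{sah_c}$. Such a bundle is trivial outside the blocks of color $c$. Inside a block, use \eqref{rel} and deform the generators with $j>J_0$ to the identity. What remains is the product of $R$ with our bundle with fiber $H$, extended trivially.

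Characteristic forms of top degree can be taken to vanish where the bundle is trivial. So each block contributes $\kappa\vol(R)/2$ to $\int e^{K_v}$ and $\kappa\vol(R)$ to $\int p_1(V)e^{K_v}$, with the convention that a point has volume one. Therefore
\[
\eps(E)=T\,\frac{\kappa\vol(R)}{2\vol(F_*)},\qquad \eta(E)=\big(2-W(F_*)\big)\eps(E).
\]
Thus $u_1$ is a nonzero multiple of $(1,2)$, and $u_2$ is a nonzero multiple of $(1,2-w)$.
\end{proof}

\subsection*{Trading handles for cone points}

Let $D(3)\subset\C$ be the closed round disc of area $3$.

\begin{definition}
A symplectomorphism $\sigma$ of $F$ of order $k$ is a \emph{rotation} if
\begin{enumerate}
\item its fixed set is not empty, and $\langle\sigma\rangle$ acts freely on the complement;
\item the fixed components have disjoint neighborhoods symplectomorphic to $D(3)\times R$, on which $\sigma(z,x)=(e^{2\pi i/k}z,x)$.
\end{enumerate}
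We use the same word for any surface with an area form, taking $R$ to be a point.
\end{definition}

\begin{remark}\label{rem-rot}
Let $\Sigma$ be a compact connected surface with an area form, of genus $g\geq(k-1)^2$ with $g\equiv1\pmod k$. Suppose that $\Z/k$ acts on a thin collar of the boundary, preserving area and permuting the components freely. The action extends to a rotation in either of the following ways, provided the area outside the collar exceeds three times the number of fixed points.
\begin{enumerate}
\item There are $2k$ fixed points.
\item If $k-1$ divides $g$, there are $N=2g/(k-1)+2$ fixed points, and the quotient has genus zero.
\end{enumerate}
For (1), take the curve $y^k=x^{2k}-1$ of genus $(k-1)^2$, with $\Z/k$ rotating $y$, and add handles and holes along free orbits. For (2), note that $k$ divides $N$, take $y^k=x^N-1$, and add holes. Identify the model with $\Sigma$, equivariantly on the collar. Choose an invariant area form which is the given one on the collar, has the same total area, and admits the required discs. Then apply Moser's theorem relative to the collar.
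\end{remark}

\begin{lemma}\label{lem-rot}
Let $k$ be a sufficiently large multiple of $2(g_*-1)$. For suitable $M_1$ and $M_2$, the group $G_\lambda$ contains the following rotations of order $k$:
\begin{enumerate}
\item for each color $c$, a rotation $\sigma_c$ which permutes the blocks of color $c$ freely;
\item a rotation $\sigma_0$ such that the space $F/\langle\sigma_0\rangle$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M_1=2k$ and $M_2=2\mu$, so that there are $k\mu$ blocks of each color. The genus of $C$ is $g=1+4k\mu(g_*-1)$. Since $k-1$ is prime to $2(g_*-1)$, there are arbitrarily large $\mu$ for which $k-1$ divides $g$.

For (1), choose a free action of $\Z/k$ on the set of blocks of color $c$, and another on the set of the remaining $3k\mu$ copies of $Z$. Realize them by deck transformations on each of these pieces, with thin collars attached. The rest of $F$ is $\Sigma\times R$. The surface $\Sigma$ is connected, because the grid graph stays connected when the vertices of one color are removed. It has genus $1+k\mu(3g_*-5)$, and its area grows linearly in $\mu$. For large $\mu$, Remark~\ref{rem-rot}(1) extends the action to a rotation $\sigma$ of $F$.

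Let $\lambda'$ be the average of $\lambda$ under $\sigma$. It equals $\lambda$ near the blocks of color $c$. So $[\lambda'-\lambda]\in H^1(C)$ is represented by a closed form which vanishes on the parts of $C$ underlying these blocks and near the copies of $D$. The time-one map $\psi$ of the dual vector field on $F$ is the identity on these blocks, and $\psi^*\lambda-\lambda'$ is exact. Take $\sigma_c=\psi\sigma\psi^{-1}$.

For (2), let $\Sigma$ be the complement in $C$ of all copies of $D$. Its area is at least a fixed positive multiple of $g$, so Remark~\ref{rem-rot}(2) applies when $k$ and $\mu$ are large. The quotient of $F$ is the product of $R$ with a sphere with holes, capped off by copies of $Z$. It is simply connected because $Z$ is. Conjugate the rotation into $G_\lambda$ as before.
\end{proof}

For $s\geq1$, let $B_s$ be the sphere with $q=24Jks+k$ cone points of order $k$. Its fundamental group is generated by counterclockwise rotations $x_1,\dots,x_q$ through the angle $2\pi/k$, with relations $x_j^k=1$ and $x_1\cdots x_q=1$. The important feature of the next lemma is that $J$ does not depend on $k$.

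\begin{lemma}\label{lem-orb}
Let $F$ be of type $i$, as in Lemma~\ref{lem-rot}, and let $T$ be an integer with $|T|\leq ks$. There is a flat bundle over $B_s$ with fiber $F$, holonomy in $G_\lambda$, and $(\eps,\eta)=Tu_i$. Each $x_j$ acts by a conjugate of one of the rotations of Lemma~\ref{lem-rot}, and the last $k$ of them act by $\sigma_0$.
\end{lemma}

\begin{proof}
We compute in $\widehat G$. Fix a color $c$, and let $\sigma$ be the lift of $\sigma_c$ of order $k$. Since $k$ is even, the blocks of color $c$ fall into two families which $\sigma_c$ interchanges. By Lemma~\ref{lem-comm}, $w_c^T$ is a product of $2J|T|$ commutators $[a,b]$, in each of which $a$ and $b$ are supported in a single family.

By the same lemma, $a$ and $b$ commute with $\sigma a\sigma^{-1}$ and $\sigma b\sigma^{-1}$. Hence
\[
[a,b]=[a,\sigma]\,[b,\sigma]\,[a^{-1}b^{-1},\sigma].
\]
Adding trivial factors, we can write $w_c^T=\prod_{l=1}^L[g_l,\sigma]$ with $L=6Jks$. Since $\sigma^L=1$, this gives
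\[
w_c^T=\prod_{l=1}^{L}(\sigma^{1-l}g_l)\,\sigma\,(\sigma^{1-l}g_l)^{-1}.
\]
Multiply these expressions over the four colors, and append $k$ copies of the finite order lift of $\sigma_0$. We obtain $q$ elements of order $k$ whose product is $Tu_i$. Their images in $G_\lambda$ define the bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $(1,0)=\xi_1u_1+\xi_2u_2$. Fix $k$ as in Lemma~\ref{lem-rot}, so large that
\[
r:=k/2-2>25J\max(|\xi_1|,|\xi_2|).
\]
Let $F_1$ and $F_2$ be the fibers of the two types given by that lemma. From now on $R$ is the quartic curve. Fix $y\in\R$. We construct simply connected negatively monotone manifolds $X_s$ of dimension $2(3r+2)$ with $W(X_s)\to rw+y$ as $s\to\infty$. By Remark~\ref{rem-one} and \eqref{Wnu}, this proves the theorem.

Let $b=q(1-1/k)-2$ be minus the Euler characteristic of $B_s$. Choose integers $T_1,T_2$ with
\[
T_1u_1+T_2u_2=(\sqrt s-b,\ y\sqrt s)+O(1).
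\]
As $b<25Jks$, we have $|T_i|\leq rks$ for large $s$. So $T_i$ is a sum of $r$ integers of absolute value at most $ks$. Lemma~\ref{lem-orb} now gives flat bundles $E_1,\dots,E_{2r}$ over $B_s$, half with fiber $F_1$ and half with fiber $F_2$, such that
\begin{equation}\label{asym}
t:=b+\sum_i\eps(E_i)=\sqrt s+O(1),\qquad \sum_i\eta(E_i)=y\sqrt s+O(1).
\end{equation}

We need one more factor, which will make room for the cuts. Divide the cone points into batches of $k$ consecutive ones. Give the last batch the label $0$, and the others the labels $1,\dots,24Js$.

Let $C_0$ be a negatively monotone surface whose genus is divisible by $k-1$, congruent to $1$ modulo $k$, and very large compared with $q$. Fix a primitive $\lambda$ for it. By Remark~\ref{rem-rot} and the conjugation in the proof of Lemma~\ref{lem-rot}, its group $G_\lambda$ contains a rotation $\tau_0$ with spherical quotient, and a rotation with $2k$ fixed points. Hamiltonian conjugates of the latter give rotations $\tau_j$, $1\leq j\leq24Js$, whose discs $D(3)$ are all disjoint.

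Let $E_0$ be the flat bundle with fiber $C_0$ and holonomy $\tau_j$ at each point of batch $j$. The product of the finite order lifts is trivial, so $\eps(E_0)=\eta(E_0)=0$.

\subsection*{The orbifold}

Let $Y$ be the fiber product of $E_0,\dots,E_{2r}$ over $B_s$. It is the flat bundle with fiber $C_0\times F_1^r\times F_2^r$. The form
\[
\omega_0=t\beta+\sum_{i=0}^{2r}\Omega_i
\]
is locally a product form, so it is symplectic as soon as $t>0$. By Lemma~\ref{lem-mon},
\[
K_Y=b[\beta]+\sum_i\big([\Omega_i]+\eps(E_i)[\beta]\big)=[\omega_0].
\]
Moreover $p_1(Y)=\sum_i p_1(V_i)$. Integration over the fibers gives
\begin{equation}\label{WY}
\vol(Y)=t\vol(C_0)\vol(F_1)^r\vol(F_2)^r,\qquad
W(Y)=rw+\frac1t\sum_i\eta(E_i).
\end{equation}
By \eqref{asym}, $W(Y)\to rw+y$.

The singular set of $Y$ is a disjoint union of copies of $R^r$. The normal model is $\C^{k-2}/(\Z/k)$ with the scalar action, because $2r+2=k-2$. We now deform $\omega_0$ in its cohomology class so that the singular components have disjoint standard neighborhoods
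\begin{equation}\label{nbhd}
\big(D(3)^{k-2}/(\Z/k)\big)\times R^r.
\end{equation}

Enclose the batches in disjoint discs $\Delta_j\subset B_s$, and choose one more disc $\Delta_\infty$ disjoint from them. Choose $\beta$ so that $\Delta_\infty$ has area $1/2$ and each point of batch $0$ has its own disc of area $1/(4k)$. For $t\geq12$ this gives the neighborhoods \eqref{nbhd} over batch $0$.

For $j\geq1$, choose $\tau_j$-invariant functions $f_j:C_0\to[0,1]$ with disjoint supports, where $f_j=1$ on the discs $D(3)$ of $\tau_j$. The flat bundle $E_0$ is trivial outside the discs enclosing the batches. Hence $f_j$ defines a parallel function on $E_0$ over the complement of the discs enclosing the other batches. Choose a one-form $\alpha_j$, compactly supported in this complement, such that
\begin{enumerate}
\item $d\alpha_j\geq0$ outside $\Delta_\infty$, with integral $3/k$ over a small disc around each point of batch $j$;
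\item $d\alpha_j\geq-7\beta$ on $\Delta_\infty$.
\end{enumerate}
This is possible because we can prescribe such a two-form with total integral zero. Put
\[
\omega_\theta=\omega_0+\theta\sum_{j\geq1}d(f_j\alpha_j),\qquad 0\leq\theta\leq1.
\]
Near any point at most one summand is nonzero. The part of $\omega_\theta$ in the directions of $B_s$ and $C_0$ then has square $2\Omega_0\wedge(t\beta+\theta f_j\,d\alpha_j)$, which is positive. The other directions are unchanged. So all the forms $\omega_\theta$ are symplectic.

Where $f_j=1$, the form $\omega_1$ is a product form. For it, the uniformizing disc at each point of batch $j$ has area more than $3$. Thus $(Y,\omega_1)$ has the neighborhoods \eqref{nbhd}.

\subsection*{Removing the singularities}

We remove the conical singularities by symplectic cuts \cite{L}, as in \cite{BGL}. In each neighborhood \eqref{nbhd}, delete the set $\pi|z|^2<2$ and collapse the orbits of $S^1/(\Z/k)$ on the new boundary. This circle acts freely there, so the result is a closed symplectic manifold $(X_s,\omega)$.

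Each singular component is replaced by a divisor $\C P^{k-3}\times R^r$ with normal bundle $\mathcal O(-k)$. A line $\ell$ in $\C P^{k-3}$ has area $2$, and adjunction gives
\[
K\cdot\ell=-(k-2)+k=2.
\]
The class $K-[\omega]$ vanishes off these divisors, so it is a linear combination of their dual classes. It also vanishes on the lines, so it is zero. Hence $X_s$ is negatively monotone.

Each cut changes $\int e^K$ and $\int p_1e^K$ by constants which depend only on $k$. The rotation $\tau_0$ has at most $\vol(C_0)$ fixed points, and each other $\tau_j$ has $2k$. The number of fixed components in $F_1$ and $F_2$ is bounded independently of $s$. As $q\leq\vol(C_0)$, there are $O(\vol(C_0))$ cuts. By \eqref{WY},
\[
W(X_s)=W(Y)+O(1/t)\longrightarrow rw+y.
\]

\subsection*{The fundamental group}

The cone $\C^{k-2}/(\Z/k)$ and its resolution are both simply connected. By van Kampen's theorem, $X_s$ has the same fundamental group as the underlying space $|Y|$ of $Y$.

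This group is generated by the image of the fundamental group of a regular fiber, together with one lift of a loop around each cone point. We can take each lift along a fixed point of the local holonomy, and it is then contractible in $|Y|$. So the regular fiber carries all of $\pi_1(|Y|)$.

Now move the regular fiber into a cone point of batch $0$. Include any one of its factors using fixed points in all the others. This inclusion factors through $C_0/\langle\tau_0\rangle$ or $F_i/\langle\sigma_0\rangle$, which is simply connected. Hence $\pi_1(X_s)=1$.
\end{proof}

If we ask only that \eqref{MY} fail, and allow a fundamental group, there are examples in much lower dimensions. The symplectic manifolds in the next proof are known; see \cite{AGI,DG}.

\begin{theorema}\label{thm2}
For every $n\geq5$ there is a negatively monotone symplectic manifold of dimension $2n$ which violates \eqref{MY}. For $n=5$ there is one with $\nu=-1/4$.
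\end{theorema}

\begin{proof}
Let $G=Sp(2,1)$ and $L=Sp(2)\times U(1)$, and let $\Gamma\subset G$ be a cocompact torsion-free lattice \cite{Bo}. Since $G/L$ is a coadjoint orbit, $X=\Gamma\backslash G/L$ is a closed symplectic manifold of dimension ten. It is the twistor space of a quaternionic hyperbolic manifold.

Let $\pm x,\pm y_1,\pm y_2$ be the weights of the standard representation $\C^6$, where $x$ belongs to $U(1)$. We also regard them as Chern roots on $X$. Up to sign, the roots outside $L$ are the compact root $2x$ and the noncompact roots $x\pm y_i$. The Killing form has opposite signs on compact and noncompact root planes. So a compatible almost complex structure has Chern roots
\[
2x,\qquad -x\pm y_1,\qquad -x\pm y_2.
\]
Thus $K=2x$.

The symplectic form is a multiple of the curvature of the line bundle with class $x$. The multiple is positive, as one sees on a twistor sphere. After scaling, $X$ is negatively monotone.

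The bundle associated with $\C^6$ is flat, so $x^2+y_1^2+y_2^2=0$. Therefore
\[
p_1=8x^2+2(y_1^2+y_2^2)=6x^2,\qquad c_2=-x^2.
\]
This gives $\nu=-1/4$ and $W=30$.

For $n=5a+j$ with $a\geq1$ and $0\leq j\leq4$, take the product of $X^a$ with $j$ surfaces of genus two. It has $W=30a>n>n(n-1)/(n+1)$.
\end{proof}

\begin{remark}
The integer $n_0$ in Theorem~\ref{thm1} depends on the number $J$ of commutators in \eqref{rel}, which we have not estimated. Many factors are needed because the numbers $\eps(E_i)$ must together nearly cancel the canonical class of the base. For this reason the construction says nothing about the conjecture in dimension four.
\end{remark}

\end{document}
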